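\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\title[Optimal domains for the double regularity of the pressure]{Optimal boundary smoothness for the double regularity of the pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how smooth a container has to be for the pressure of an incompressible inviscid fluid to be twice as regular as its velocity. Let $\gamma\in(0,1)$ and let $\Omega\subset\R^d$ be a bounded $C^{1,\gamma}$ domain. We prove that every divergence-free $u\in C^\gamma(\Omega)$ tangent to $\partial\Omega$ has its pressure in the H\"older--Zygmund space $C^{2\gamma}_*(\Omega)$ if and only if $\Omega$ is of class $C^{1+2\gamma}_*$. For $\gamma<\frac12$ this is the class $C^{1,2\gamma}$, whereas the theorem of De Rosa, Latocca and Stefani requires $C^{2,1}$. We also find the best H\"older exponent of the pressure on $C^{1,s}$ domains for every $s\in(0,1)$, and we prove double regularity up to the boundary in Besov spaces. In particular, $u\in B^{1/3}_{3,\infty}(\Omega)$ gives $p\in B^{2/3}_{3/2,\infty}(\Omega)$ on every $C^{1,s}$ domain. The estimates are obtained by duality with the Neumann problem, and the converse from Bernoulli's law.
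\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, a \emph{domain} is a bounded connected open set $\Omega\subset\R^d$, $d\ge2$, and $n$ is its outer unit normal. The velocity $u$ and the pressure $p$ of an ideal fluid confined to $\Omega$ obey the \emph{Euler equations}
\begin{equation}\label{E}
\left\{\begin{array}{rcll}
\partial_tu+\diver(u\otimes u)+\nabla p&=&0&\text{in }\Omega\times(0,T)\\
\diver u&=&0&\text{in }\Omega\times(0,T)\\
u\cdot n&=&0&\text{on }\partial\Omega\times(0,T).
\end{array}\right.
\end{equation}

\subsection{The pressure equation}
At each time the pressure is determined by the velocity, so we drop the time variable. We call $u\in L^2(\Omega;\R^d)$ \emph{admissible} if $\int_\Omega u\cdot\nabla\zeta=0$ for all $\zeta\in C^\infty(\overline\Omega)$. For continuous $u$, this says that $\diver u=0$ and $u\cdot n=0$. If $u$ and $\Omega$ are smooth, then
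\begin{equation}\label{classical}
-\Delta p=\diver\diver(u\otimes u)\ \text{ in }\Omega,\qquad \partial_np=u\otimes u:\nabla n\ \text{ on }\partial\Omega.
\end{equation}
For $u,p\in C^0(\overline\Omega)$ we follow \cite{DLS1,DLS2} and use the identity obtained by testing \eqref{E} with gradients,
\begin{equation}\label{weak}
-\int_\Omega p\,\Delta\varphi+\int_{\partial\Omega}p\,\partial_n\varphi=\int_\Omega u\otimes u:\nabla^2\varphi\qquad\forall\varphi\in C^2(\overline\Omega).
\end{equation}
Unlike \eqref{classical}, it does not involve the curvature of $\partial\Omega$.

A Besov pressure need not have a trace. In that case we test only with gradients tangent to the boundary. Let $\T$ be the space of all variational solutions $\varphi\in H^1(\Omega)$ of $-\Delta\varphi=f$, $\partial_n\varphi=0$, with $f\in L^\infty(\Omega)$. We then ask that $p\in L^1(\Omega)$ satisfy
\begin{equation}\label{veryweak}
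-\int_\Omega p\,\Delta\varphi=\int_\Omega u\otimes u:\nabla^2\varphi\qquad\forall\varphi\in\T.
\end{equation}
The two formulations agree when $u$ and $p$ are continuous, see Proposition~\ref{p:equiv}. By \emph{the pressure of $u$} we mean the zero-average solution.

\subsection{Previous results}
Without boundaries, $u\in C^\gamma$ implies $p\in C^{2\gamma}$ if $\gamma<\frac12$ and $p\in C^{1,2\gamma-1}$ if $\gamma>\frac12$. This was discovered by Silvestre \cite{Si}; see \cite{Is,CD} for other proofs, \cite{Co} for a log-Lipschitz bound at $\gamma=\frac12$, and \cite{CDF,LZ} for Sobolev and Besov versions.

In bounded domains, the \emph{single} regularity $p\in C^\gamma(\Omega)$ was proved by Bardos and Titi \cite{BT} in the plane. It was then proved by De Rosa, Latocca and Stefani \cite{DLS1} on $C^{2,\alpha}$ domains in any dimension, and by Bardos, Boutros and Titi \cite{BBT} on three-dimensional $C^4$ domains, together with a trace formulation of the boundary condition. For $\gamma>\frac12$, the paper \cite{DLS1} also gives $p\in C^{1,\min\{\alpha,2\gamma-1\}}(\Omega)$. The work closest to ours is \cite{DLS2}, where
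\begin{equation}\label{double}
\|p\|_{C^{2\gamma}_*(\Omega)}\le C\|u\|^2_{C^\gamma(\Omega)}
\end{equation}
is established for $\gamma\le\frac12$ on simply connected $C^{2,1}$ domains. Later, Li and Wang \cite{LW} considered $C^2$ domains and obtained interior $C^{2\gamma}$ bounds, with constants that degenerate at the boundary. To our knowledge, all the existing results require at least a $C^2$ boundary.

Two problems are posed in \cite[Section 6]{DLS2}. The first is to find the optimal regularity of $\Omega$ for \eqref{double}. The conjecture there is $C^{1,s}$ with $s\ge2\gamma$ and $s>1-\gamma$, the second condition serving to define the product $u\otimes u:\nabla n$. The second problem is to prove the Besov analogue of \eqref{double}, which is expected there for domains such as $C^3$ ones and for velocities that have a trace. We solve both problems.

\subsection{New main results}
We say that $\Omega$ is \emph{of class $C^{1+s}_*$} if near each boundary point, after a rotation, it coincides with $\{x_d>\phi(x')\}$ for some $\phi\in C^{1+s}_*(\R^{d-1})$. This is the class $C^{1,s}$ if $0<s<1$, and $C^{2,s-1}$ if $1<s<2$. For $s=1$ it is strictly larger than $C^{1,1}$ and allows unbounded curvature.

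\begin{theorem}\label{t:holder}
Let $\gamma\in(0,1)$, $s\in(0,2)$, and let $\Omega$ be a domain of class $C^{1+s}_*$. For every admissible $u\in C^\gamma(\Omega)$, problem \eqref{weak} has exactly one zero-average solution $p\in C^0(\overline\Omega)$, and
\[
\|p\|_{C^\sigma_*(\Omega)}\le C\|u\|_{C^\gamma(\Omega)}^2,\qquad\sigma=\min\big\{2\gamma,\max\{s,\gamma\}\big\},
\]
with $C=C(\Omega,\gamma,s)$. In particular, \eqref{double} holds on every domain of class $C^{1+2\gamma}_*$.
\end{theorem}

Thus $C^{2,1}$ is replaced by $C^{1,2\gamma}$ for $\gamma<\frac12$ and by $C^2_*$ for $\gamma=\frac12$, and single regularity holds on every $C^{1,s}$ domain. No topological assumption is made. When $\gamma>\frac12$ and $s>1$ we recover the estimate of \cite{DLS1}. Our second result shows that the assumption on the boundary is necessary for each individual domain.

\begin{theorem}\label{t:converse}
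Let $\gamma\in(0,1)$, $\sigma\in(\gamma,2\gamma]$, and let $\Omega$ be a $C^{1,\gamma}$ domain. The pressure of every admissible $u\in C^\gamma(\Omega)$ belongs to $C^\sigma_*(\Omega)$ if and only if $\Omega$ is of class $C^{1+\sigma}_*$.
\end{theorem}

Hence the threshold conjectured in \cite{DLS2} is correct for $\gamma\ge\frac13$, while for $\gamma<\frac13$ the true threshold is lower: the condition $s>1-\gamma$ plays no role. The exponent $\sigma$ in Theorem~\ref{t:holder} is optimal for all $(\gamma,s)$, see Section~\ref{s:final}. Finally, we treat Besov velocities.

\begin{theorem}\label{t:besov}
Let $\gamma\in(0,1)$, $r\in(1,\infty)$, and let $\Omega$ be a domain of class $C^{1+s}_*$, where $s\in(0,2)$ satisfies
\begin{equation}\label{sbesov}
s\ge2\gamma-\tfrac1r\qquad\text{and}\qquad s>\tfrac1r-2\gamma .
\end{equation}
For every admissible $u\in B^\gamma_{2r,\infty}(\Omega)$, the right-hand side of \eqref{veryweak} converges absolutely, and \eqref{veryweak} has exactly one zero-average solution $p\in L^1(\Omega)$. It satisfies
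\[
\|p\|_{B^{2\gamma}_{r,\infty}(\Omega)}\le C\|u\|^2_{B^\gamma_{2r,\infty}(\Omega)},\qquad C=C(\Omega,\gamma,r,s).
\]
\end{theorem}

The velocity is not required to have a trace. For the Onsager class $B^{1/3}_{3,\infty}$ we have $2\gamma=\frac1r$, so that \eqref{sbesov} holds for every $s>0$.

We briefly describe the method. We pair $p$ with a function $f$ that lives in a small ball $B_\rho(x)$ and is orthogonal to affine functions. If $\varphi$ solves the Neumann problem with datum $f$ and $c=u(x)$, then
\begin{equation}\label{key}
\int_\Omega pf=\int_\Omega(u-c)\otimes(u-c):\nabla^2\varphi-c\otimes c:\int_\Omega\nabla^2\varphi .
\end{equation}
Subtracting a constant from both factors is Silvestre's idea \cite{Si}, see also \cite{CD}. In a bounded domain, the subtraction from one factor was combined with the Neumann function in \cite{DLS1}. The new point is the last term of \eqref{key}. The matrix $\int_\Omega\nabla^2\varphi$ does not depend on $u$, and we show that it is controlled by the distance of $n\otimes n$ from affine functions. We never flatten the boundary or regularize $u$, and the only boundary estimates needed are the classical $C^{1,\beta}$ ones.

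\subsection{Organization of the paper}
Section~\ref{s:prelim} collects the tools and compares \eqref{weak} with \eqref{veryweak}. In Section~\ref{s:osc} we bound the local oscillations of the pressure. In Section~\ref{s:est} we estimate the geometric term and prove Theorems~\ref{t:holder} and~\ref{t:besov}. Theorem~\ref{t:converse} is proved in Section~\ref{s:converse}, and Section~\ref{s:final} discusses sharpness and what remains open.

\section{Preliminaries}\label{s:prelim}

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\Omega$ and on the exponents. We set
\[
\delta(x)=\dist(x,\partial\Omega),\qquad D(x,R)=\Omega\cap B_R(x),\qquad w_R=\min\{1,\delta/R\},
\]
and $R_*=2\max\{1,\diam\Omega\}$. All our domains are Lipschitz. Hence, for $x\in\overline\Omega$ and $0<R\le R_*$, the set $D(x,R)$ contains a ball of radius comparable to $R$, and
\begin{equation}\label{geom}
\mathcal H^{d-1}(\partial\Omega\cap B_R(x))\lesssim R^{d-1},\qquad|D(x,R)\cap\{\delta<t\}|\lesssim tR^{d-1}.
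\end{equation}
Also, there is $K\ge1$ such that any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $K|x-y|$.

\subsection{Besov and H\"older--Zygmund spaces}
Let $g=\sum_Ng_N$, $N\in\{1,2,4,\dots\}$, be the Littlewood--Paley decomposition on $\R^d$. Then $\|g\|_{B^\sigma_{r,\infty}}=\sup_NN^\sigma\|g_N\|_{L^r}$ and $C^\sigma_*=B^\sigma_{\infty,\infty}$. The spaces on $\Omega$ consist of restrictions and carry the quotient norm. We use the following standard facts. For non-integer $\sigma>0$, $C^\sigma_*$ is the usual H\"older space. For $\sigma>0$, it is an algebra and is stable under left composition with smooth functions. For $0<\sigma<2$, $C^\sigma_*(\R^d)$ consists of the bounded continuous functions whose second differences are $O(|h|^\sigma)$. In particular, our $C^1_*(\Omega)$ norm dominates the one used in \cite{DLS2}.

For $g\in L^1(\Omega)$ we define
\[
\osc(g;x,\rho)=\min_{\ell\text{ affine}}\ \rho^{-d}\int_{D(x,\rho)}|g-\ell| .
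\]

\begin{prop}\label{p:osc}
If $0<\sigma<2$ and $1\le r\le\infty$, then
\[
\|g\|_{B^\sigma_{r,\infty}(\Omega)}\lesssim\|g\|_{L^1(\Omega)}+\sup_{0<\rho\le1}\rho^{-\sigma}\|\osc(g;\cdot,\rho)\|_{L^r(\Omega)} .
\]
\end{prop}

\begin{proof}
With $\|g\|_{L^r}$ in place of $\|g\|_{L^1}$, this is a case of \cite[Theorem 1.6]{Sh}. So it suffices to bound $\|g\|_{L^r}$. Let $\ell_k$ attain $\osc(g;x,2^{-k})$. Affine functions satisfy $|\ell(x)|\lesssim\rho^{-d}\int_{D(x,\rho)}|\ell|$. Therefore $|\ell_0(x)|\lesssim\|g\|_{L^1}$, $|\ell_{k+1}(x)-\ell_k(x)|\lesssim\osc(g;x,2^{-k})$, and $\ell_k(x)\to g(x)$ at Lebesgue points. It follows that $|g(x)|\lesssim\|g\|_{L^1}+\sum_{k\ge0}\osc(g;x,2^{-k})$ a.e., and we take $L^r$ norms.
\end{proof}

\begin{lemma}\label{l:affine}
Let $F\in C^s_*(\R^d)$, $s>0$, and let $\mu\in[1,2]$ satisfy $\mu>s$. For all $x\in\R^d$ and $t>0$ there is an affine function $L$ such that
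\[
\|F-L\|_{L^\infty(B_R(x))}\lesssim t^s(R/t)^\mu\|F\|_{C^s_*}\qquad\text{for all }R\ge t .
\]
\end{lemma}

\begin{proof}
Let $\|F\|_{C^s_*}=1$, and let $L$ be the first-order Taylor polynomial of $\sum_{N\le1/t}F_N$ at $x$. By Bernstein's inequality, the Taylor remainder of $F_N$ on $B_R(x)$ is $\lesssim N^{-s}\min\{NR,N^2R^2\}\le N^{-s}(NR)^\mu$. Summing over $N\le1/t$ gives $t^s(R/t)^\mu$. The remaining frequencies contribute $\sum_{N>1/t}N^{-s}\lesssim t^s$.
\end{proof}

\begin{lemma}\label{l:hardy}
Let $1<m<\infty$, $0<\gamma<1$, $0<b<\min\{\gamma,\frac1m\}$ and $\|v\|_{B^\gamma_{m,\infty}(\R^d)}\le1$. Then
\[
\|\delta^{-b}v\|_{L^m(\Omega)}\lesssim1,\qquad\|\delta^{-b}(v-v(\cdot+h))\|_{L^m(\Omega)}\lesssim|h|^{\gamma-b}.
\]
If moreover $\gamma>\frac1m$, then $\|v\|_{L^m(\Omega\cap\{\delta<R\})}\lesssim R^{1/m}$ for all $R>0$.
\end{lemma}

\begin{proof}
Since $b<\frac1m$, the fractional Hardy inequality \cite[Section 1.4.4]{Gr} gives
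\[
\|\delta^{-b}g\|_{L^m(\Omega)}\lesssim\|g\|_{W^{b,m}(\R^d)}\lesssim\sum_NN^b\|g_N\|_{L^m}.
\]
We apply it to $g=v$, and to $g=v-v(\cdot+h)$, for which $\|g_N\|_{L^m}\lesssim N^{-\gamma}\min\{1,N|h|\}$. If $\gamma>\frac1m$, the trace theorem \cite[Section 1.5.1]{Gr} bounds the $L^m$ norm of $v$ uniformly on all translates of $\partial\Omega$. In each boundary chart, we integrate the $m$-th power of this bound over vertical translations of length $\lesssim R$.
\end{proof}

The class of a domain can be read off its normal.

\begin{lemma}\label{l:normal}
Let $\Omega$ be a $C^1$ domain and $s\in(0,2)$.
\begin{enumerate}
\item[(i)] If $\Omega$ is of class $C^{1+s}_*$, then $n\otimes n$ extends to a matrix field in $C^s_*(\R^d)$.
\item[(ii)] Suppose that for each $x_0\in\partial\Omega$ there is $V\in C^s_*(\R^d;\R^d)$ which is nonzero and normal to $\partial\Omega$ near $x_0$. Then $\Omega$ is of class $C^{1+s}_*$.
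\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a chart, $n\otimes n$ is a smooth function of $\nabla\phi(x')$. We extend it independently of $x_d$ and use a partition of unity.

(ii) In a $C^1$ chart at $x_0$ we have $\nabla\phi=W\circ X$, where $X(x')=(x',\phi(x'))$ and $W\in C^s_*(\R^d)$ equals $-V'/V_d$ near $x_0$. This settles the case $s<1$. If $s\ge1$, choose $b\in(0,1)$ with $b(1+b)\ge s$. Then $W\in C^b$, so $X\in C^{1,b}$ locally, and
\[
\nabla\phi(x'\pm h)=W\big(X(x')\pm\nabla X(x')h\big)+O(|h|^{b(1+b)}).
\]
Hence the second differences of $\nabla\phi$ are locally $O(|h|^s)$, and a cutoff of $\phi$ lies in $C^{1+s}_*$.
\end{proof}

\subsection{The Neumann problem}
For the rest of this section, $\Omega$ is of class $C^{1,\beta}$ with $\beta\in(0,1)$. We recall the Schauder estimates for the conormal problem, see \cite[Chapter 5]{Li} or \cite{Vi}.

\begin{theorem}\label{t:schauder}
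\begin{enumerate}
\item[(i)] Let $q\ge\frac d{1-\beta}$, $f\in L^q(\Omega)$ and $g\in C^\beta(\partial\Omega)$, with $\int_\Omega f+\int_{\partial\Omega}g=0$. The zero-average variational solution of $-\Delta\varphi=f$, $\partial_n\varphi=g$ satisfies $\|\varphi\|_{C^{1,\beta}(\Omega)}\lesssim\|f\|_{L^q}+\|g\|_{C^\beta}$.
\item[(ii)] Let $y\in\overline\Omega$, $R>0$, $\varphi\in H^1(\Omega)$ and $f\in L^\infty(\Omega)$. If $\int_\Omega\nabla\varphi\cdot\nabla\zeta=\int_\Omega f\zeta$ for all $\zeta\in C_c^\infty(B_{2R}(y))$, then
\[
\|\nabla\varphi\|_{L^\infty(D(y,R))}+R^\beta[\nabla\varphi]_{C^\beta(D(y,R))}\lesssim R^{-\frac d2}\|\nabla\varphi\|_{L^2(D(y,2R))}+R\|f\|_{L^\infty(D(y,2R))}.
\]
\end{enumerate}
\end{theorem}

The second derivatives may blow up at the boundary, but only at an integrable rate.

\begin{lemma}\label{l:hessian}
Let $1\le m<\infty$ and $a\ge0$ satisfy $\beta+a>1-\frac1m$.
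\begin{enumerate}
\item[(i)] In Theorem~\ref{t:schauder}(i), if also $q\ge m$, then $\|\delta^a\nabla^2\varphi\|_{L^m(\Omega)}\lesssim\|f\|_{L^q}+\|g\|_{C^\beta}$. In particular $\T\subset C^{1,\beta}(\Omega)\cap W^{2,1}(\Omega)$.
\item[(ii)] If $\varphi\in\T$, $f=-\Delta\varphi$, $y\in\overline\Omega$ and $0<R\le R_*$, then
\[
R^{1-\frac dm}\|w_R^a\nabla^2\varphi\|_{L^m(D(y,R))}\lesssim R^{-\frac d2}\|\nabla\varphi\|_{L^2(D(y,4R))}+R\|f\|_{L^\infty(D(y,4R))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii). Let $P$ be the Newtonian potential of $f\mathbf 1_{D(y,2R)}$. The Calder\'on--Zygmund and Morrey inequalities give
\[
R^\beta[\nabla P]_{C^\beta(\R^d)}+R^{1-\frac dm}\|\nabla^2P\|_{L^m(B_R(y))}\lesssim R\|f\|_{L^\infty(D(y,2R))}.
\]
The function $h=\varphi-P$ is harmonic in $D(y,2R)$. For $z\in D(y,R)$, this set contains the ball of centre $z$ and radius $Rw_R(z)$, so that
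\[
|\nabla^2h(z)|\lesssim(Rw_R(z))^{\beta-1}[\nabla h]_{C^\beta(D(y,2R))}.
\]
Since $(1-\beta-a)m<1$, \eqref{geom} gives $\int_{D(y,R)}w_R^{(a+\beta-1)m}\lesssim R^d$. We conclude by Theorem~\ref{t:schauder}(ii) with radius $2R$.

For (i), let $P$ be the potential of $f\mathbf 1_\Omega$. It is bounded by $\|f\|_{L^q}$ in $W^{2,q}(\Omega)\subset C^{1,\beta}(\Omega)$. As before, $|\nabla^2(\varphi-P)|\lesssim\delta^{\beta-1}\|\varphi-P\|_{C^{1,\beta}(\Omega)}$, and $\delta^{a+\beta-1}\in L^m(\Omega)$. The last claim is the case $m=1$, $a=0$.
\end{proof}

\subsection{The weak pressure equation}
Let $\vartheta$ solve $-\Delta\vartheta=1$ in $\Omega$ with $\vartheta=0$ on $\partial\Omega$. Then $\vartheta>0$ in $\Omega$, and $\vartheta\in C^{1,\beta}(\Omega)$ by \cite[Theorem 8.34]{GT}. The preceding proof gives $\vartheta\in W^{2,1}(\Omega)$. Hopf's lemma holds on $C^{1,\beta}$ domains \cite{AN}, so $\partial_n\vartheta<0$ on $\partial\Omega$.

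\begin{lemma}\label{l:density}
For every $\varphi\in C^2(\overline\Omega)$ there are $\varphi_k\in\T$ and $g_k\in C^\infty(\R^d)$ such that $\varphi_k+g_k\vartheta\to\varphi$ in $C^1(\overline\Omega)\cap W^{2,1}(\Omega)$.
\end{lemma}

\begin{proof}
Since $\partial_n\varphi/\partial_n\vartheta\in C^\beta(\partial\Omega)$, we can choose smooth $g_k$ converging to it in $C^{\beta/2}(\partial\Omega)$. Then $b_k=\partial_n(\varphi-g_k\vartheta)\to0$ in $C^{\beta/2}(\partial\Omega)$. Let $\psi_k$ be the zero-average function with constant Laplacian and $\partial_n\psi_k=b_k$. By Theorem~\ref{t:schauder}(i) and Lemma~\ref{l:hessian}(i) with exponent $\beta/2$, we have $\psi_k\to0$ in $C^1(\overline\Omega)\cap W^{2,1}(\Omega)$. The function $\varphi_k=\varphi-g_k\vartheta-\psi_k$ has bounded Laplacian and zero normal derivative, so it lies in $\T$.
\end{proof}

\begin{prop}\label{p:equiv}
If $u,p\in C^0(\overline\Omega)$ and $u\cdot n=0$ on $\partial\Omega$, then \eqref{weak} and \eqref{veryweak} are equivalent.
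\end{prop}

\begin{proof}
The functional
\[
\Lambda(\varphi)=\int_\Omega(u\otimes u+pI):\nabla^2\varphi-\int_{\partial\Omega}p\,\partial_n\varphi
\]
is continuous on $W^{2,1}(\Omega)$, and $C^2(\overline\Omega)$ is dense in this space. So \eqref{weak} implies \eqref{veryweak}.

Conversely, assume that $\Lambda=0$ on $\T$. By Lemma~\ref{l:density}, it is enough to show that $\Lambda(g\vartheta)=0$ for smooth $g$. Take $\theta\in C_c^\infty(\R)$ with $\theta(t)=t$ near $0$, and set $\chi_\eps=\eps g\,\theta(\vartheta/\eps)$. Since $g\vartheta-\chi_\eps\in C_c^\infty(\Omega)\subset\T$, we have $\Lambda(g\vartheta)=\Lambda(\chi_\eps)$. By dominated convergence,
\[
\nabla^2\chi_\eps-\eps^{-1}g\,\theta''(\vartheta/\eps)\,\nabla\vartheta\otimes\nabla\vartheta\to0\quad\text{in }L^1(\Omega)\text{ as }\eps\to0 .
\]
The coarea formula and $\int_0^\infty\theta''=-1$ then give
\[
\int_\Omega(u\otimes u+pI):\nabla^2\chi_\eps\to-\int_{\partial\Omega}g\,|\nabla\vartheta|\big((u\cdot n)^2+p\big)=\int_{\partial\Omega}p\,g\,\partial_n\vartheta .
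\]
As $\partial_n\chi_\eps=g\,\partial_n\vartheta$, we obtain $\Lambda(\chi_\eps)\to0$.
\end{proof}

\section{Regularity up to the boundary, part 1: local oscillations}\label{s:osc}

In this section $\Omega$ is of class $C^{1,\beta}$, $\beta\in(0,1)$. We fix $r\in(1,\infty]$, with conjugate exponent $r'$, and $a\ge0$ such that
\begin{equation}\label{betaa}
\beta+a>\tfrac1r .
\end{equation}
For H\"older velocities only $r=\infty$ and $a=0$ are needed, and then all the weights disappear.

Let $x\in\Omega$ and $\rho\in(0,1]$. An \emph{$(x,\rho)$-atom} is a function $f$ on $\Omega$ which vanishes outside $D(x,\rho)$ and satisfies $|f|\le\rho^{-d}$ and $\int_\Omega f\ell=0$ for all affine $\ell$. By the Hahn--Banach theorem,
\begin{equation}\label{duality}
\osc(g;x,\rho)=\sup\Big\{\int_\Omega gf:\ f\text{ is an $(x,\rho)$-atom}\Big\}.
\end{equation}
For $f$ of zero average, $\varphi_f$ denotes the zero-average solution of $-\Delta\varphi_f=f$, $\partial_n\varphi_f=0$, and
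\[
M_f=\int_\Omega\nabla^2\varphi_f .
\]
Sums over $R$ always run over the radii $R=2^k\rho\le R_*$ with $k\ge0$ an integer. For these radii, the sets
\[
A_\rho=\overline\Omega\cap B_\rho(x),\qquad A_R=\overline\Omega\cap B_R(x)\setminus B_{R/2}(x)\quad(R>\rho)
\]
form a partition of $\overline\Omega$. The goal of the section is the following estimate.

\begin{theorem}[Local oscillations]\label{t:osc}
Let $u$ be admissible, with $\delta^{-a/2}u\in L^{2r}(\Omega)$. Then the right-hand side of \eqref{veryweak} converges absolutely, and \eqref{veryweak} has exactly one zero-average solution $p\in L^1(\Omega)$. It satisfies $\|p\|_{L^1}\lesssim\|\delta^{-a/2}u\|^2_{L^{2r}}$ and
\begin{equation}\label{oscest}
\osc(p;x,\rho)\lesssim\sum_R\Big(\frac\rho R\Big)^{1+\beta}\omega(x,R)^2+\sup_f\big|u(x)\otimes u(x):M_f\big|,
\end{equation}
where $f$ ranges over the $(x,\rho)$-atoms and
\[
\omega(x,R)=R^{-\frac d{2r}}\big\|w_R^{-a/2}(u-u(x))\big\|_{L^{2r}(D(x,R))}.
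\]
\end{theorem}

We first show that $\varphi_f$ decays away from the atom.

\begin{lemma}\label{l:decay}
If $f$ is an $(x,\rho)$-atom and $R=2^k\rho\le R_*$, then
\[
R^{d-1}\|\nabla\varphi_f\|_{L^\infty(A_R)}+R^{\frac dr}\|w_R^a\nabla^2\varphi_f\|_{L^{r'}(A_R)}\lesssim(\rho/R)^{1+\beta}.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_f$.

\emph{Step 1: energy bounds.} Extend $\varphi$ to $\R^d$ with $\|\nabla\varphi\|_{L^2(\R^d)}\lesssim\|\nabla\varphi\|_{L^2(\Omega)}$. Since $f$ has zero average, Poincar\'e's inequality on $B_\rho(x)$ gives $\|\nabla\varphi\|_{L^2(\Omega)}^2=\int_\Omega f\varphi\lesssim\rho^{1-d/2}\|\nabla\varphi\|_{L^2(\Omega)}$. Thus
\begin{equation}\label{energy1}
\|\nabla\varphi\|_{L^2(\Omega)}\lesssim\rho^{1-\frac d2}.
\end{equation}
Now let $S\ge2K\rho$ and $G=\mathbf 1_{\Omega\setminus B_S(x)}\nabla\varphi$. Let $\psi\in H^1(\Omega)$ solve $\int_\Omega\nabla\psi\cdot\nabla\zeta=\int_\Omega G\cdot\nabla\zeta$ for all $\zeta\in H^1(\Omega)$. Then $\|\nabla\psi\|_{L^2}\le\|G\|_{L^2}$. As $G=0$ in $B_S(x)$, Theorem~\ref{t:schauder}(ii) yields
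\[
[\nabla\psi]_{C^\beta(D(x,S/2))}\lesssim S^{-\beta-\frac d2}\|G\|_{L^2}.
\]
Let $\ell$ be the first-order Taylor polynomial of $\psi$ at $x$. Each point of $D(x,\rho)$ is joined to $x$ by a curve in $D(x,S/2)$ of length less than $K\rho$. Hence $|\psi-\ell|\lesssim\rho^{1+\beta}S^{-\beta-d/2}\|G\|_{L^2}$ in $D(x,\rho)$. Since
\[
\|G\|_{L^2}^2=\int_\Omega G\cdot\nabla\varphi=\int_\Omega\nabla\psi\cdot\nabla\varphi=\int_\Omega f\psi=\int_\Omega f(\psi-\ell),
\]
we arrive at
\begin{equation}\label{energy2}
\|\nabla\varphi\|_{L^2(\Omega\setminus B_S(x))}\lesssim S^{1-\frac d2}(\rho/S)^{1+\beta}.
\end{equation}

\emph{Step 2: conclusion.} We claim that, for every $y\in A_R$,
\[
R^{-\frac d2}\|\nabla\varphi\|_{L^2(D(y,R/4))}+R\|f\|_{L^\infty(D(y,R/4))}\lesssim R^{1-d}(\rho/R)^{1+\beta}.
\]
If $R<8K\rho$, this follows from \eqref{energy1} and $|f|\le\rho^{-d}$. Otherwise $D(y,R/4)$ does not meet $B_{R/4}(x)$, so $f$ vanishes on it and \eqref{energy2} applies with $S=R/4$.

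Cover $A_R$ by a bounded number of balls $B_{R/16}(y)$ with $y\in A_R$. On each of them apply Theorem~\ref{t:schauder}(ii) and Lemma~\ref{l:hessian}(ii) with $m=r'$, which is allowed by \eqref{betaa}. Since $w_R\le w_{R/16}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:osc}]
Let $q=\max\{r',\frac d{1-\beta}\}$. For bounded $f$ of zero average, Lemma~\ref{l:hessian}(i) gives
\[
\int_\Omega|u|^2|\nabla^2\varphi_f|\le\|\delta^{-a/2}u\|^2_{L^{2r}}\|\delta^a\nabla^2\varphi_f\|_{L^{r'}}\lesssim\|\delta^{-a/2}u\|^2_{L^{2r}}\|f\|_{L^q}.
\]
By duality there is a zero-average $p\in L^{q'}(\Omega)$, with the claimed bound, such that $\int_\Omega pf=\int_\Omega u\otimes u:\nabla^2\varphi_f$ for all these $f$. This is \eqref{veryweak}. Uniqueness in $L^1(\Omega)$ holds because $\Delta\T$ contains every bounded function of zero average.

Next we check that
\begin{equation}\label{cancel}
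\int_\Omega u\cdot\nabla\partial_j\varphi=0\qquad\text{for all }\varphi\in\T,\ 1\le j\le d .
\end{equation}
By \eqref{betaa} we have $\beta+\frac a2>\frac1{2r}$. So Lemma~\ref{l:hessian}(i) shows that $\zeta=\partial_j\varphi$, which is bounded, satisfies $\delta^{a/2}\nabla\zeta\in L^{(2r)'}(\Omega)$. Smooth functions are dense in Sobolev spaces weighted by a non-negative power of $\delta$, see \cite[Theorem 7.2]{Ku}. Thus there are $\zeta_k\in C^\infty(\overline\Omega)$ with $\delta^{a/2}\nabla(\zeta_k-\zeta)\to0$ in $L^{(2r)'}(\Omega)$, and \eqref{cancel} follows from the admissibility of $u$.

Let $f$ be an $(x,\rho)$-atom and $c=u(x)$. We have
\[
u\otimes u=(u-c)\otimes(u-c)+u\otimes c+c\otimes u-c\otimes c .
\]
By \eqref{cancel}, the two mixed terms integrate to zero against $\nabla^2\varphi_f$. This proves \eqref{key}. By H\"older's inequality and Lemma~\ref{l:decay},
\[
\int_{A_R}|u-c|^2|\nabla^2\varphi_f|\le R^{\frac dr}\omega(x,R)^2\,\|w_R^a\nabla^2\varphi_f\|_{L^{r'}(A_R)}\lesssim(\rho/R)^{1+\beta}\omega(x,R)^2 .
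\]
Summing over $R$ and using \eqref{duality}, we obtain \eqref{oscest}.
\end{proof}

\section{Regularity up to the boundary, part 2: the geometric term}\label{s:est}

It remains to estimate $M_f$. The first bound below will exploit the tangency of $u$, and the second one the smoothness of $\partial\Omega$.

\begin{prop}\label{p:M}
Let $\Omega$ be of class $C^{1,\beta}$, $\beta\in(0,1)$, and let $f$ be an $(x,\rho)$-atom.
\begin{enumerate}
\item[(i)] For every $c\in\R^d$, with the convention $\sup\emptyset=0$,
\[
|c\otimes c:M_f|\lesssim|c|\sum_R\Big(\frac\rho R\Big)^{1+\beta}\sup_{\partial\Omega\cap B_R(x)}|c\cdot n| .
\]
\item[(ii)] If $\Omega$ is also of class $C^{1+s}_*$ with $0<s<1+\beta$, then
\[
|M_f|\lesssim(\rho/t)^{1+\beta}t^s,\qquad t=\max\{\rho,\delta(x)\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\varphi=\varphi_f$. The divergence theorem, Lemma~\ref{l:decay} and \eqref{geom} give
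\begin{equation}\label{bdry}
(M_f)_{ij}=\int_{\partial\Omega}n_i\,\partial_j\varphi,\qquad\int_{\partial\Omega\cap A_R}|\nabla\varphi|\lesssim(\rho/R)^{1+\beta},
\end{equation}
and (i) follows.

For (ii), consider the tangential derivatives $\tau_{kj}\varphi=n_k\partial_j\varphi-n_j\partial_k\varphi$. Testing the equation for $\varphi$ with the coordinate $y_j$, we find $\int_\Omega\partial_j\varphi=\int_\Omega f\,y_j=0$. Hence, for every affine $\ell$,
\[
\int_{\partial\Omega}\ell\,\tau_{kj}\varphi=\partial_k\ell\int_\Omega\partial_j\varphi-\partial_j\ell\int_\Omega\partial_k\varphi=0 .
\]
On the other hand, $\partial_n\varphi=0$ gives $\partial_j\varphi=\sum_kn_k\tau_{kj}\varphi$ on $\partial\Omega$. Therefore, for every matrix $L$ with affine entries,
\begin{equation}\label{Mformula}
(M_f)_{ij}=\sum_k\int_{\partial\Omega}(n_in_k-L_{ik})\,\tau_{kj}\varphi .
\end{equation}
Fix $\mu$ with $\max\{s,1\}<\mu<1+\beta$. By Lemmas~\ref{l:normal}(i) and~\ref{l:affine}, we can choose $L$ so that $|n\otimes n-L|\lesssim t^s(R/t)^\mu$ on $\partial\Omega\cap B_R(x)$ for all $R\ge t$. Only the sets $A_R$ with $R\ge t$ meet $\partial\Omega$. Thus \eqref{bdry} and \eqref{Mformula} give
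\[
|M_f|\lesssim\sum_{R\ge t}t^s\Big(\frac Rt\Big)^\mu\Big(\frac\rho R\Big)^{1+\beta}\lesssim t^s\Big(\frac\rho t\Big)^{1+\beta}.\qedhere
\]
\end{proof}

\subsection{H\"older velocities}

\begin{proof}[Proof of Theorem~\ref{t:holder}]
We may assume $\|u\|_{C^\gamma(\Omega)}=1$. Choose $0<\beta<\min\{s,1\}$ with $1+\beta>s$. Then $\Omega$ is of class $C^{1,\beta}$, and $\sigma\le\max\{s,\gamma\}<1+\beta$. Let $p$ be given by Theorem~\ref{t:osc} with $r=\infty$ and $a=0$.

Since $\omega(x,R)^2\lesssim R^{2\gamma}\lesssim R^\sigma$, the sum in \eqref{oscest} is $\lesssim\rho^\sigma$. Let $c=u(x)$. Proposition~\ref{p:M}(ii) gives $|c\otimes c:M_f|\lesssim\rho^s$. For $y\in\partial\Omega\cap B_R(x)$ we have
\[
|c\cdot n(y)|=|(u(x)-u(y))\cdot n(y)|\lesssim R^\gamma,
\]
so Proposition~\ref{p:M}(i) gives $|c\otimes c:M_f|\lesssim\rho^\gamma$ as well. Keeping the better of the two bounds, we get $\osc(p;x,\rho)\lesssim\rho^\sigma$.

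By Proposition~\ref{p:osc}, $\|p\|_{C^\sigma_*(\Omega)}\lesssim1$. In particular $p\in C^0(\overline\Omega)$. By Proposition~\ref{p:equiv}, $p$ solves \eqref{weak}, and every zero-average solution of \eqref{weak} in $C^0(\overline\Omega)$ solves \eqref{veryweak} and so equals $p$.
\end{proof}

\subsection{Besov velocities}

\begin{proof}[Proof of Theorem~\ref{t:besov}]
We may assume that $u$ is the restriction of a field, still called $u$, with $\|u\|_{B^\gamma_{2r,\infty}(\R^d)}\le1$. By \eqref{sbesov},
\[
1+\min\{s,1\}>\max\{s,2\gamma\},\qquad\min\{s,1\}+\min\{2\gamma,\tfrac1r\}>\tfrac1r .
\]
So we can choose $0<\beta<\min\{s,1\}$ and $0<a<\min\{2\gamma,\frac1r\}$ such that $1+\beta>\max\{s,2\gamma\}$ and \eqref{betaa} holds. If $2\gamma\le\frac1r$, we can also arrange that $a\ge2\gamma-s$. We use Lemma~\ref{l:hardy} with $m=2r$ and $b=\frac a2$. It gives $\|\delta^{-a/2}u\|_{L^{2r}(\Omega)}\lesssim1$, so Theorem~\ref{t:osc} applies.

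Since $w_R^{-a/2}\le1+(R/\delta)^{a/2}$, Fubini's theorem and Lemma~\ref{l:hardy} yield
\[
\|\omega(\cdot,R)\|_{L^{2r}(\Omega)}^{2r}\le R^{-d}\int_{|h|<R}\big\|w_R^{-a/2}(u-u(\cdot+h))\big\|^{2r}_{L^{2r}(\Omega)}\,dh\lesssim R^{2r\gamma}.
\]
By Proposition~\ref{p:M}(ii), the last term of \eqref{oscest} is at most a constant times
\[
\sum_R\Big(\frac\rho R\Big)^{1+\beta}R^s\,|u(x)|^2\,\mathbf 1_{\{\delta(x)<R\}},
\]
because the smallest radius $R>\delta(x)$ in the sum is comparable to $\max\{\rho,\delta(x)\}$. By Lemma~\ref{l:hardy}, $\|u\|^2_{L^{2r}(\Omega\cap\{\delta<R\})}$ is $\lesssim R^{1/r}$ if $2\gamma>\frac1r$, and $\lesssim R^a$ otherwise. In both cases it is $\lesssim R^{2\gamma-s}$ for $R\le R_*$. Taking $L^r$ norms in \eqref{oscest}, we conclude that
\[
\|\osc(p;\cdot,\rho)\|_{L^r(\Omega)}\lesssim\sum_R\Big(\frac\rho R\Big)^{1+\beta}R^{2\gamma}\lesssim\rho^{2\gamma}.
\]
Proposition~\ref{p:osc} completes the proof.
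\end{proof}

\section{Necessity of the boundary smoothness}\label{s:converse}

This section contains the proof of Theorem~\ref{t:converse}. The ``if'' part is Theorem~\ref{t:holder} with $s=\sigma$. So let $\Omega$ be of class $C^{1,\gamma}$, let $\gamma<\sigma\le2\gamma$, and assume that every admissible $u\in C^\gamma(\Omega)$ has its pressure in $C^\sigma_*(\Omega)$. Note that $\sigma<1+\gamma$. Here the implicit constants may depend on the vector fields under consideration.

We only use the assumption for the vector space
\[
\V=\big\{v+\nabla\varphi_{\diver v}:\ v\in C_c^\infty(\Omega;\R^d)\big\}.
\]
Each $u\in\V$ is admissible, is smooth in $\Omega$, and is the gradient of a harmonic function near $\partial\Omega$. By Theorem~\ref{t:schauder}(i) with $\beta=\gamma$, we have $u\in C^\gamma(\Omega)$. Consequently $|\nabla u|\lesssim\delta^{\gamma-1}$ and $u\in W^{1,1}(\Omega)$.

\begin{lemma}[Bernoulli's law]\label{l:bernoulli}
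If $u,\tilde u\in\V$, then $u\cdot\tilde u\in C^\sigma_*(\Omega)$.
\end{lemma}

\begin{proof}
The field $G=u\cdot\nabla u-\frac12\nabla|u|^2$ has components $\sum_iu^i(\partial_iu^j-\partial_ju^i)$, so it lies in $C_c^\infty(\Omega;\R^d)$. Let $\pi=\varphi_{\diver G}\in C^{1,\gamma}(\Omega)$. For $\varphi\in C^2(\overline\Omega)$,
\[
\int_\Omega u\otimes u:\nabla^2\varphi=-\int_\Omega(u\cdot\nabla u)\cdot\nabla\varphi=\int_\Omega\nabla\big(\pi-\tfrac12|u|^2\big)\cdot\nabla\varphi .
\]
One more integration by parts shows that $\pi-\frac12|u|^2$ solves \eqref{weak}. Up to a constant, it is therefore the pressure of $u$. Since $C^{1,\gamma}(\Omega)\subset C^\sigma_*(\Omega)$, we get $|u|^2\in C^\sigma_*(\Omega)$, and we conclude by polarization.
\end{proof}

\begin{lemma}\label{l:span}
For every $x_0\in\partial\Omega$, the space $\{u(x_0):u\in\V\}$ is the tangent space of $\partial\Omega$ at $x_0$.
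\end{lemma}

\begin{proof}
It is a linear subspace of the tangent space, so it suffices to show that it is dense. Let $e$ be tangent at $x_0$, and apply Lemma~\ref{l:density} to $\varphi(y)=e\cdot y$. The vector $\nabla\varphi_k(x_0)$ is tangent and $\nabla(g_k\vartheta)(x_0)$ is normal. Hence $\nabla\varphi_k(x_0)\to e$.

Next, approximate $-\Delta\varphi_k$ in $L^{d/(1-\gamma)}(\Omega)$ by zero-average functions $f\in C_c^\infty(\Omega)$. By Theorem~\ref{t:schauder}(i), $\nabla\varphi_f(x_0)$ approximates $\nabla\varphi_k(x_0)$. Since $\Omega$ is connected, $f=\diver v$ for some $v\in C_c^\infty(\Omega;\R^d)$. The field $v+\nabla\varphi_f\in\V$ takes the value $\nabla\varphi_f(x_0)$ at $x_0$.
\end{proof}

Fix $x_0\in\partial\Omega$, and choose $u_1,\dots,u_{d-1}\in\V$ whose values at $x_0$ are linearly independent. The next lemma transfers the regularity of the products $u_i\cdot u_j$ to the fields themselves. Its algebraic step is the identity that underlies Korn's inequality.

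\begin{lemma}\label{l:korn}
For $x\in\Omega$ close to $x_0$ and $1\le j\le d-1$, we have $|\nabla^2u_j(x)|\lesssim\delta(x)^{\sigma-2}$.
\end{lemma}

\begin{proof}
Set $c_i=u_i(x)$, $B=B_{\delta(x)/2}(x)$ and $E=\delta(x)^{\sigma-2}$. For $x$ close to $x_0$, the vectors $c_i$ are uniformly linearly independent, and each $u_j$ is the gradient of a harmonic function in $B$. Thus $T^j=\nabla^2u_j(x)$ is a fully symmetric, trace-free trilinear form.

The function
\[
h_{ij}=c_i\cdot u_j+c_j\cdot u_i=u_i\cdot u_j+c_i\cdot c_j-(u_i-c_i)\cdot(u_j-c_j)
\]
is harmonic in $B$. The last product is $O(\delta(x)^{2\gamma})$ in $B$. By Lemmas~\ref{l:bernoulli} and~\ref{l:affine}, $h_{ij}$ therefore differs from an affine function by $O(\delta(x)^\sigma)$ in $B$. Interior estimates give $|\nabla^2h_{ij}(x)|\lesssim E$, that is,
\begin{equation}\label{sym}
|T^j[c_i,\xi,\xi']+T^i[c_j,\xi,\xi']|\lesssim E\,|\xi|\,|\xi'|\qquad\text{for all }\xi,\xi'\in\R^d .
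\end{equation}
Fix a unit vector $\xi$ and put $S^j_{ik}=T^j[c_i,c_k,\xi]$. Since $S^j_{ik}=S^j_{ki}$,
\[
2S^j_{ik}=(S^j_{ik}+S^i_{jk})+(S^j_{ki}+S^k_{ji})-(S^i_{kj}+S^k_{ij}),
\]
and each bracket is $O(E)$ by \eqref{sym}.

Let $e_1,\dots,e_d$ be an orthonormal basis whose first $d-1$ vectors span the same hyperplane as the $c_i$. We have shown that $T^j[e_i,e_k,\xi]=O(E)$ for $i,k<d$. As $T^j$ is trace-free, also $T^j[e_d,e_d,\xi]=-\sum_{i<d}T^j[e_i,e_i,\xi]=O(E)$. Among any three indices, either two are smaller than $d$ or two are equal to $d$. So every component of $T^j$ is $O(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Let $\eta$ be a smooth cutoff, equal to $1$ near $x_0$ and supported where Lemma~\ref{l:korn} holds, and let $g=\eta u_j$. Since $|\nabla u_j|\lesssim\delta^{\gamma-1}$ and $\sigma<1+\gamma$, we have $|\nabla^2g|\lesssim\delta^{\sigma-2}$ in $\Omega$.

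We claim that $\osc(g;x,\rho)\lesssim\rho^\sigma$. As $g$ is bounded, we may assume that $\rho$ is small. If $\delta(x)\ge2\rho$, the claim is Taylor's formula. Otherwise we work in a boundary chart, with vertical direction $e_d$. Take $t=\kappa\rho$, with $\kappa=\kappa(\Omega)$ so large that $\delta\ge\rho$ on $B_\rho(x+te_d)$. Let $\ell$ be the first-order Taylor polynomial of $g$ at $x+te_d$. For $z\in D(x,\rho)$,
\[
(g-\ell)(z)=(g-\ell)(z+te_d)-t\,\partial_d(g-\ell)(z+te_d)+\int_0^t\tau\,\partial_d^2g(z+\tau e_d)\,d\tau .
\]
The first two terms are $O(\rho^\sigma)$. So is the third, because $\delta(z+\tau e_d)\gtrsim\tau$. This proves the claim.

By Proposition~\ref{p:osc}, each $\eta u_j$ extends to a field in $C^\sigma_*(\R^d)$. The cross product $V$ of these $d-1$ extensions lies in $C^\sigma_*(\R^d)$. Near $x_0$ it is nonzero, and it is normal to $\partial\Omega$ because the $u_j$ are tangent. Since $x_0$ was arbitrary, Lemma~\ref{l:normal}(ii) shows that $\Omega$ is of class $C^{1+\sigma}_*$.
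\end{proof}

\section{Final comments and extensions}\label{s:final}

\subsection{Optimality of the exponent}
Let $\sigma$ be as in Theorem~\ref{t:holder}. If $\sigma<2\gamma$, take a domain of class $C^{1+\sigma}_*$ and of no higher class. It is of class $C^{1+s}_*$ and $C^{1,\gamma}$, and Theorem~\ref{t:converse} rules out every exponent larger than $\sigma$.

The exponent $2\gamma$ cannot be exceeded on any domain. Indeed, let $0\in\Omega$, let $\lambda=(x_1^2+x_2^2)^{1/2}$, and let $\eta\in C_c^\infty(\Omega)$ be radial and equal to $1$ near $0$. The field $u=\eta\lambda^{\gamma-1}(-x_2,x_1,0,\dots,0)\in C^\gamma(\Omega)$ is admissible, and $p-\lambda^{2\gamma}/(2\gamma)$ is harmonic near $0$.

\subsection{Steady solutions}
The obstruction in Theorem~\ref{t:converse} is met by actual solutions of \eqref{E}. Let $\Omega$ be a doubly connected planar $C^{1,\gamma}$ domain, and let $\psi$ be the harmonic function equal to $0$ and $1$ on its two boundary curves. Then $u=\nabla^\perp\psi\in C^\gamma(\Omega)$ is a steady solution with $p=-\frac12|u|^2$, and $u\ne0$ on $\partial\Omega$ by Hopf's lemma. Lemma~\ref{l:korn} and the argument after it apply with $u_1=u$. So this one pressure lies in $C^{2\gamma}_*(\Omega)$ exactly when $\Omega$ is of class $C^{1+2\gamma}_*$.

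\subsection{Rougher domains}
The standing assumption $\partial\Omega\in C^{1,\gamma}$ cannot be dropped from Theorem~\ref{t:converse}. Let $0<\beta<\gamma\le\frac12$, and let $\Omega$ be a planar $C^{1,\beta}$ domain whose normal is not $C^\gamma$ on any arc. Every admissible $u\in C^\gamma(\Omega)$ vanishes on $\partial\Omega$, since otherwise $n=\pm u^\perp/|u|$ on some arc. Then $|u(x)|\lesssim\delta(x)^\gamma\|u\|_{C^\gamma}$. With $t=\max\{\rho,\delta(x)\}$, Proposition~\ref{p:M}(i) bounds the last term of \eqref{oscest} by $t^{2\gamma}(\rho/t)^{1+\beta}\|u\|^2_{C^\gamma}\le\rho^{2\gamma}\|u\|^2_{C^\gamma}$. So \eqref{double} holds on this domain, because the fluid cannot slip along its boundary.

We have not addressed domains that are only $C^1$ or Lipschitz. We also do not claim that \eqref{sbesov} is necessary in Theorem~\ref{t:besov}.

\end{document}
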